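# Primitive spaces of matrices of bounded rank over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkinson and Lloyd proved that a primitive space of matrices with upper rank $r$ has at most $\binom{r+1}{2}$ rows and columns, provided the field has more than $r$ elements. De Seguins Pazzis settled the case $r=2$ over $\mathbb F_2$. We prove the bound for every rank over every field. We also show that Atkinson's description of the equality case holds over every field except $\mathbb F_2$. Over $\mathbb F_2$ it fails in every rank $r\ge2$, and we classify the extremal spaces $X$ that satisfy $\dim Xu\ge r$ for all $u\neq0$.

## 1. Introduction

Let $U,W$ be vector spaces of finite dimensions $n,m$ over a field $K$. Let $X\subseteq\operatorname{Hom}(U,W)$ be a non-zero linear subspace. Its *upper rank* $r$ is the largest rank of its elements. For $U'\subseteq U$, write $XU'$ for the span of all $xu$ with $x\in X$ and $u\in U'$. Two spaces are *equivalent*, written $\sim$, if they differ by isomorphisms of the source and target.

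Consider the following conditions.

- (i) $Xu\ne0$ for all $u\ne0$.
- (ii) $XU=W$.
- (iii) For each hyperplane $H\subset U$, some $x\in X$ has rank $r$ on $H$. Equivalently, the kernels of the rank $r$ elements span $U$.
- (iv) For each line $D\subset W$, some $x\in X$ has rank $r$ modulo $D$. Equivalently, the images of the rank $r$ elements intersect in $0$.

The space is *semi-primitive* if it satisfies (i)–(iii), and *primitive* if it satisfies all four. The transpose of a primitive space is primitive. The basic example is
$$\Lambda_n=\{v\mapsto x\wedge v : x\in K^n\}\subseteq \operatorname{Hom}\bigl(K^n,\textstyle\bigwedge^2K^n\bigr).$$
For $n\ge3$ it is primitive with upper rank $n-1$.

### Previous results

**Theorem A** (Atkinson–Lloyd [2], Atkinson [1]; in this form [8, Theorem 1]). *Let $X$ be semi-primitive, and assume $|K|>r$. Then $m\le\binom{r+1}2$. If equality holds and $r\ge2$, then $X\sim\Lambda_{r+1}$.*

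**Theorem B** (de Seguins Pazzis [7]). *A primitive space with upper rank $2$ over $\mathbb F_2$ has $m=n=3$. It is equivalent to one of the following: a space of upper-triangular matrices of trace zero; the space $\Lambda_3$; one other three-dimensional space $\mathcal U_3$; or*
$$\mathcal V_3=\left\{\begin{bmatrix}0&a&c+d\\ c&0&b\\ a+b&d&0\end{bmatrix}: a,b,c,d\in\mathbb F_2\right\}.$$
*The last three spaces are primitive and satisfy $\dim Xu\ge2$ for $u\neq0$. All their non-zero elements have rank $2$.*

The hypothesis $|K|>r$ is still imposed in recent applications, for example in [10, Theorem 5.3]. The classical proof uses the inclusion $X\ker x\subseteq\operatorname{im}x$ for $x$ of rank $r$, which can fail over small fields. To my knowledge, Theorem B is the only case with $|K|\le r$ in which the sharp bound was known.

### The new result

For $n\ge3$, let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb F_2^n$. Let $W$ have a basis $w_{ij}=w_{ji}$ indexed by the pairs $i\ne j$. Define a symmetric bilinear map by
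$$\beta(\varepsilon_i,\varepsilon_j)=w_{ij}\ \ (i\ne j),\qquad \beta(\varepsilon_1,\varepsilon_1)=0,\qquad \beta(\varepsilon_i,\varepsilon_i)=w_{1i}\ \ (i\ge2).\tag{1}$$
Put $\mathcal U_n=\{\beta(x,\cdot):x\in\mathbb F_2^n\}$. Section 2 shows that this agrees with Theorem B when $n=3$.

**Theorem 1.** *Let $K$ be any field, and let $X$ be semi-primitive with upper rank $r$. Then*
$$m\le\binom{r+1}2 .$$
*In particular, a primitive space has at most $\binom{r+1}2$ rows and at most $\binom{r+1}2$ columns.*

*If $r\ge2$ and $m=\binom{r+1}2$, then exactly one of the following holds:*

- *(a) $X\sim\Lambda_{r+1}$;*
- *(b) $K=\mathbb F_2$ and $X\sim\mathcal U_{r+1}$;*
- *(c) $K=\mathbb F_2$, $r=2$ and $X\sim\mathcal V_3$;*
- *(d) $K=\mathbb F_2$ and $\dim Xu<r$ for some $u\ne0$.*

*For every $r\ge 2$, each of (a), (b) and (d) is realized by a primitive space.*

For primitive spaces with $r=2$ over $\mathbb F_2$, these are the four cases of Theorem B. Over finite fields, our proof of the bound uses neither Theorem A nor Theorem B. The classification uses their rank two cases to start an induction.

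We do not list the spaces in (d) for $r\ge3$. Nor do we extend to small fields the classifications of near-extremal spaces in [1, 9].

The proof chooses a flag of $U$ greedily and uses it to cover $X$ by subspaces. We compare the codimensions in this cover with the depths of the leaves of a forest, as in Kraft's inequality for prefix codes. Counting solutions of $xu=0$ over finite fields was used for related purposes in [6, 7].

## 2. Examples

**The spaces $\mathcal U_n$.** The coordinates of $\beta(x,v)$ are
$$x_iv_j+x_jv_i\quad(2\le i<j),\qquad x_1v_i+x_iv_1+x_iv_i\quad(i\ge2).$$
If $x\notin\{0,\varepsilon_1\}$, the first group vanishes exactly when $(v_2,\dots,v_n)=\lambda(x_2,\dots,x_n)$ for some $\lambda$. The second group then vanishes exactly when $v_1=\lambda(x_1+1)$. So $\ker\beta(x,\cdot)$ is spanned by $x+\varepsilon_1$. For $x=\varepsilon_1$, the kernel is spanned by $\varepsilon_1$. In particular,
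$$\beta(x,x+\varepsilon_1)=0\quad\text{for all }x.\tag{2}$$

Thus every non-zero element has rank $n-1$, and the kernels of these elements span $\mathbb F_2^n$. By symmetry, $\dim\mathcal U_nv=n-1$ for $v\ne0$. The image of $\beta(\varepsilon_i,\cdot)$ is $\operatorname{span}\{w_{ij}:j\ne i\}$, and these $n$ images intersect in $0$. Hence $\mathcal U_n$ is primitive.

For $X=\Lambda_n$, every non-zero $x$ satisfies $X\ker x\subseteq\operatorname{im}x$. In $\mathcal U_n$, the operator $\beta(\varepsilon_2,\cdot)$ kills $\varepsilon_1+\varepsilon_2$, but its image does not contain $\beta(\varepsilon_3,\varepsilon_1+\varepsilon_2)=w_{13}+w_{23}$. So $\mathcal U_n\not\sim\Lambda_n$.

It follows that our $\mathcal U_3$ is equivalent to the one in Theorem B. Since $\dim\mathcal V_3=4$, it also follows that (a)–(d) are mutually exclusive.

**Case (d).** Suppose proper subspaces $L_1,\dots,L_n$ cover a vector space $E$, and each contains a point lying in no other. To $x\in E$ associate the map
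$$K^n\to\bigoplus_iE/L_i,\qquad (v_i)_i\mapsto(v_ix+L_i)_i.$$
These maps form a space with upper rank $n-1$ that satisfies (i) and (ii). A point lying only in $L_i$ gives a map with kernel $K\varepsilon_i$ and zero $i$-th component. So the space is primitive.

For $r\ge2$, take $E=\mathbb F_2^r$ and
$$L_1=\{x_1=0\},\qquad L_i=\{x_1=\dots=x_{i-1},\ x_i=0\}\ \ (2\le i\le r),\qquad L_{r+1}=\{x_1=\dots=x_r\}.$$
A point with $x_1=1$ lies in exactly one $L_i$, determined by its first zero coordinate, if any. The point $\varepsilon_2$ lies only in $L_1$. We obtain a primitive space with upper rank $r$, with
$$m=1+\binom r2+(r-1)=\binom{r+1}2\qquad\text{and}\qquad\dim X\varepsilon_1=1.$$

Theorem A covers infinite fields. **In Sections 3–6 we assume $K=\mathbb F_q$.**

## 3. A covering lemma

The *weight* of a family of linear subspaces $L_i$ of a vector space is $\sum_i q^{-\operatorname{codim}L_i}$. The *support* of a function is the set where it is non-zero.

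We use a classical fact about Reed–Muller codes.

**(RM)** *The support of a non-zero function of degree at most $t$ on $\mathbb F_2^N$ either is an affine subspace of codimension $t$, or has density at least $\frac32 2^{-t}$.*

This is trivial for $t>N$. For $t\le N$, the minimum support size is $d=2^{N-t}$, and it is attained only by affine subspaces [5, Chapter 13]. Every support size in $[d,2d)$ has the form $2d-2^i$ by [3]. These two statements give (RM).

**Lemma 2.** *Let $P$ be a polynomial function of degree at most $t$ on $\mathbb F_q^N$, where $t\ge1$. Suppose $P(0)=0$ and $P$ is not identically zero. Then every family of linear subspaces covering the support of $P$ has weight strictly greater than $\frac32q^{-t}$.*

*Proof.* The family also covers $0$, so its weight is strictly greater than the density of the support.

Every non-zero function of degree at most $t$ has support of density at least $2^{-t}$. To see this, reduce all exponents below $q$ and induct on $N$. If the degree in the last variable is $a$, the leading coefficient is non-zero with density at least $2^{a-t}$. Wherever it is non-zero, a proportion at least $1-a/q\ge1/(a+1)\ge2^{-a}$ of the values of the last variable give a non-zero value.

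For $q\ge3$ we have $2^{-t}\ge\frac32q^{-t}$, which proves the lemma.

For $q=2$, (RM) leaves only the case where the support is an affine subspace of codimension $t$. It avoids $0$, so it lies in $\{\varphi=1\}$ for some linear form $\varphi$. A linear subspace has at most half its points in $\{\varphi=1\}$. The weight is therefore at least $2\cdot2^{-t}$. ∎

## 4. Proof of the bound

### 4.1 Greedy flags

For any $X\subseteq\operatorname{Hom}(U,W)$, any subspace $U'\subseteq U$ and any $v\in U$, put
$$L(v|U')=\{x\in X:xv\in XU'\}.$$
This subspace has codimension $\dim X(U'+Kv)-\dim XU'$ in $X$.

Start with $U_0=0$. Successively choose $u_i\notin U_{i-1}$ minimizing the codimension of $L(u_i|U_{i-1})$. Call the minimum $d_i$, and set $U_i=U_{i-1}+Ku_i$. We call $(U_i)$ a *greedy flag* with *profile* $(d_1,\dots,d_n)$. Note that
$$\sum_i d_i=\dim XU,\qquad d_1=\min_{u\ne0}\dim Xu.$$

For the rest of Sections 4 and 5, let $X$ be semi-primitive. Put $c=n-r$. By (iii), $c\ge1$. Fix a greedy flag and define
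$$e_i=\max_{j\le i}\bigl(d_j-(i-j)\bigr).$$
Then
$$e_1=d_1,\qquad e_i\ge d_i\ge0,\qquad e_{i+1}\ge e_i-1.\tag{3}$$

**Lemma 3.** *If $d_j>0$, then*
$$\sum_{i\ne j}q^{-e_i}\ge c.\tag{4}$$
*If $c\le k<n$, then*
$$\sum_{i>k}q^{-e_i}>\tfrac32\,q^{-(k-c+1)}.\tag{5}$$

*Proof.* Let $D_i$ be the set of $x\in X$ whose kernel meets $u_i+U_{i-1}$. Each $x$ lies in exactly $\dim\ker x\ge c$ of these sets.

We first show that $D_i$ is covered by a family of subspaces of weight at most $q^{-e_i}$. Choose $h\le i$ with $e_i=d_h-(i-h)$. If $x\in D_i$, then $x\in L(v|U_{h-1})$ for some $v\in u_i+\operatorname{span}(u_h,\dots,u_{i-1})$. There are $q^{i-h}$ such vectors $v$. By greediness, each of these subspaces has codimension at least $d_h$. This gives the required cover.

Suppose $d_j>0$. Then $D_j$ lies in the proper subspace $L(u_j|U_{j-1})$. Choose a non-zero linear form $\varphi$ vanishing on this subspace, and let $E=\{\varphi=1\}$. Every linear subspace $L$ satisfies $|L\cap E|/|E|\le q^{-\operatorname{codim}L}$. Every point of $E$ lies in at least $c$ sets $D_i$ with $i\ne j$. Averaging over $E$ gives (4).

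For (5), put $t=k-c+1$ and choose a hyperplane $H\supseteq U_k$. By (iii), some element of $X$ has rank $r$ on $H$. Its rank on $U_k$ is at least $r-(n-1-k)=t$. So some $t\times t$ minor $P(x)$ of $x|_{U_k}$ is not identically zero.

If $P(x)\ne0$, then $\dim(\ker x\cap U_k)\le c-1$, so $x\in D_i$ for some $i>k$. Lemma 2 now gives (5). ∎

### 4.2 The large entries

Let $f_1\le\dots\le f_n$ be the numbers $e_i$ in non-decreasing order. Say that one sequence *dominates* another of the same length if each of its initial sums is at least the corresponding initial sum of the other.

**Lemma 4.** *Suppose $c\le j<n$ and $f_{j+1}\ge f_j+2$. If $(f_i)_{i>j}$ dominates $(b_i)_{i>j}$, then*
$$\sum_{i>j}q^{-b_i}>\tfrac32\,q^{-(j-c+1)}.$$

*Proof.* By (3), an entry of $e$ that is at least $f_{j+1}$ cannot be followed by one that is at most $f_j$. Hence $(f_i)_{i>j}$ is a rearrangement of $(e_i)_{i>j}$.

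We now use the standard majorization argument. By convexity,
$$\sum_{i>j}\bigl(q^{-b_i}-q^{-f_i}\bigr)\ge(\ln q)\sum_{i>j}q^{-f_i}(f_i-b_i).$$
The right side is non-negative by summation by parts, because $q^{-f_i}$ is positive and non-increasing. Now apply (5). ∎

**Lemma 5.** *If $c\le k\le n$ and $f_k\le k-c$, then*
$$\sum_{i>k}f_i\le\sum_{i>k}(i-c)=\binom{r+1}2-\binom{k-c+1}2 .$$

*Proof.* For $k\le j\le n$, put $G_j=\sum_{k<i\le j}\bigl(f_i-(i-c)\bigr)$. Suppose $G_n>0$. Let $j$ be the last index at which $G$ is minimal, so that $j<n$. Put $t=j-c+1$.

We have $f_j\le t-1$. This is the hypothesis if $j=k$, and it follows from $G_j\le G_{j-1}$ otherwise.

Since $G_i\ge G_j+1$ for all $i>j$, the sequence $(f_i)_{i>j}$ dominates
$$b=(t+1,\ t+1,\ t+2,\ t+3,\dots).$$
In particular $f_{j+1}\ge f_j+2$. But
$$\sum q^{-b_i}<q^{-t}\Bigl(\frac1q+\frac1{q-1}\Bigr)\le\tfrac32q^{-t},$$
which contradicts Lemma 4. ∎

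### 4.3 The small entries

Put
$$s=\min\{e_j:d_j>0\}\ge1,\qquad p=\#\{i:e_i<s\}.$$
Then $f_{p+1}=s$. Also $d_i=0$ whenever $e_i<s$, so
$$m\le\sum_{i>p}f_i.\tag{6}$$

Delete $f_{p+1}$ from $f$ to obtain $h_1\le\dots\le h_{n-1}$. By (4), $\sum q^{-h_i}\ge c$. Let $\nu$ be the first index at which the initial sum reaches or exceeds $c$. Both $c$ and the preceding initial sum are multiples of $q^{-h_\nu}$, so
$$\sum_{i\le\nu}q^{-h_i}=c.\tag{7}$$

A *split* replaces an entry $\delta$ of a multiset by $q$ copies of $\delta+1$. The multiset $\{h_1,\dots,h_\nu\}$ arises from $c$ zeros by splits. Indeed, if its largest entry is positive, (7) shows that the multiplicity of that entry is divisible by $q$. We can then undo a split, preserving (7), and repeat.

Thus $h_1,\dots,h_\nu$ are the depths of the leaves of a forest with $c$ roots. The splits may be performed in any order in which parents precede children. Let $g$ be their number. In any such order, the $j$-th split occurs at depth at most $j-1$. Therefore
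$$\nu=c+(q-1)g,\qquad h_\nu\le g.$$

**Case I: $\nu\le p$.** Here $f_\nu=h_\nu\le\nu-c$. By (6) and Lemma 5,
$$m\le\sum_{i>\nu}f_i\le\binom{r+1}2-\binom{\nu-c+1}2\le\binom{r+1}2.\tag{8}$$

**Case II: $\nu>p$.** Put $k=\nu+1$. Then $f_k=h_\nu$, and
$$1\le s\le f_k\le g<k-c=(q-1)g+1.\tag{9}$$
Let $S$ be the sum of those leaf depths that are at least $s$. Then $\sum_{p<i\le k}f_i=s+S$. We claim that
$$s+S\le\binom{k-c+1}2,\quad\text{with strict inequality if }q\ge3.\tag{10}$$

Suppose $q\ge3$. The $j$-th split increases the sum of all leaf depths by at most $(q-1)j+1$. The numbers $(q-1)j+1$ for $1\le j\le g$, together with $1$ and $(q-1)g$, are distinct elements of $\{1,\dots,k-c\}$. Since $s<1+(q-1)g$, the strict inequality follows.

Suppose $q=2$. Some leaf has depth at least $s$, so we may begin with $s$ splits along a path from a root. The leaves of depth at least $s$ then have total depth $2s$.

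For $j>s$, let the $j$-th split occur at depth $\delta\le j-1$. It increases this total by $0$, $2s$ or $\delta+2$, according as $\delta<s-1$, $\delta=s-1$ or $\delta\ge s$. The increase is therefore at most $(j+1)+\max(2s-j-1,0)$. Hence
$$s+S\le3s+\frac{(s-1)(s-2)}2+\sum_{j=s+1}^g(j+1)=\binom{s+2}2+\sum_{j=s+1}^g(j+1)=\binom{g+2}2.$$
Since $g+2=k-c+1$, this proves (10).

By (9), Lemma 5 applies at $k$. Together with (6) and (10), it gives $m\le\binom{r+1}2$, with strict inequality if $q\ge3$.

This proves the bound in Theorem 1.

## 5. The profile in the equality case

**Proposition 6.** *Suppose $m=\binom{r+1}2$. If $q\ge3$, or if $d_1\ge r$, then the profile is $(r,r-1,\dots,1,0,\dots,0)$.*

*Proof.* We first exclude Case II. There, equality forces $q=2$, so $e_1=d_1\ge r$. By (3), the sequence $e$ takes every value $f_k+1,\dots,r$ before it takes the value $f_k$. These values occur among $f_{k+1},\dots,f_n$. Hence $r-f_k\le n-k$, that is, $f_k\ge k-c$. This contradicts (9).

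So we are in Case I. Equality in (8) gives $\nu=c$, hence $g=0$ and $f_1=\dots=f_c=0$. It also gives $\sum e_i=m$, so $e=d$.

If $d_1\ge r$, then (3) gives $d_i\ge\max(r+1-i,0)$ for all $i$. Comparing sums finishes the proof in this case.

Now let $q\ge3$. Every finite geometric sum satisfies
$$q^{-t}+q^{-t-1}+\dots+q^{-t'}<\tfrac32q^{-t}.\tag{11}$$
For $c\le j\le n$, put $G_j=\sum_{c<i\le j}\bigl(f_i-(i-c)\bigr)$. Then $G_c=G_n=0$. If $G$ had a negative minimum at $j$, we would have $f_j\le j-c$, and Lemma 5 would give $G_n\le G_j<0$. So $G\ge0$.

Suppose $G$ is not identically zero, and let $j+1$ be the first index where it is positive. Put $t=j-c+1$. Then $f_j=t-1$ and $f_{j+1}\ge t+1$, and $(f_i)_{i>j}$ dominates $(t,t+1,\dots)$. This contradicts Lemma 4 and (11). So $d$ is a rearrangement of $c$ zeros and the numbers $1,\dots,r$.

By (3), starting at its entry $r$, the sequence $d$ reads $r,r-1,\dots$ until it reaches $0$ or ends. If it ended at a value $t\ge1$, then (5) with $k=c+t-1$ would contradict (11). So this run contains all the positive entries. Finally, $d_1>0$ by (i), so the run starts at the first position. ∎

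## 6. The extremal spaces

Call $X\subseteq\operatorname{Hom}(U,W)$ an *$r$-staircase* if $XU=W$, $\dim U>r$, every element has rank at most $r$, and some greedy flag has profile $(r,r-1,\dots,1,0,\dots,0)$. In that case $\dim W=\binom{r+1}2$ and
$$\dim Xv\ge r\quad\text{for all }v\ne0.\tag{12}$$

By Proposition 6, an extremal semi-primitive space outside case (d) is an $r$-staircase. The next proposition therefore completes the proof of Theorem 1.

**Proposition 7.** *Let $X$ be an $r$-staircase with $r\ge2$. Then one of (a), (b), (c) holds.*

We use the following classical fact, valid over every field.

**(R)** *In a space of operators of rank at most $1$, either all images lie in one line, or all elements vanish on one hyperplane.*

*Proof.* We induct on $r$.

**Step 0: the case $r=2$.** By (R) and (12), the restriction of $X$ to a hyperplane cannot have upper rank at most $1$. The same holds for $X$ modulo a line of $W$, since the images span the two-dimensional quotient. So $X$ is primitive with upper rank $2$ and $m=3$.

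Apply Theorem A if $q\ge3$, and Theorem B if $q=2$. Upper-triangular spaces are excluded by (12).

**Step 1: passing to a quotient.** Let $r\ge3$, and let $u$ be the first vector of the greedy flag. Put $W_1=Xu$, which has dimension $r$. Choose complements $U=Ku\oplus U'$ and $W=W_1\oplus W'$, and write
$$x=\begin{bmatrix}A(x)&B(x)\\0&Q(x)\end{bmatrix}.$$
The map $A:X\to W_1$, $A(x)=xu$, is surjective. Also
$$\operatorname{rk}x=\dim(\operatorname{im}x\cap W_1)+\operatorname{rk}Q(x).\tag{13}$$

By (13), every $r\times r$ minor of $Q(x)$ is supported in $\ker A$, which has codimension $r$. By Lemma 2, these minors vanish identically.

The flag $(U_i/Ku)$ is greedy for $Q(X)$, with profile $(d_2,\dots,d_n)$. So $Q(X)$ is an $(r-1)$-staircase. By induction, $\dim U=r+1$, and we may take $Q(X)$ to be $\Lambda_r$, $\mathcal U_r$ or $\mathcal V_3$.

**Step 2: the quotient is not $\mathcal V_3$.** Suppose it is. Then $q=2$, $r=3$, and $\ker Q$ has codimension $4$ in $X$.

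Let $v$ be either of the first two basis vectors of $U'$, and put $X_v=\{x:Q(x)v=0\}$. The displayed form of $\mathcal V_3$ shows that $X_v$ has codimension $2$ in $X$.

For $x\in X_v\setminus\ker Q$, equation (13) shows that $x$ has rank at most $1$ on $\operatorname{span}(u,v)$. The $2\times2$ minors of this restriction, as functions on $X_v$, are thus supported in a subspace of codimension $2$. By Lemma 2 they vanish on $X_v$.

Apply (R) to these restrictions. A common non-zero kernel vector $w$ would give $\dim Xw\le2$, contrary to (12). Hence $\dim A(X_v)\le1$. So $X_v\cap\ker A$ has codimension at most $3$ in $X$, which forces $\ker A\subseteq X_v$.

This holds for both choices of $v$. Since $\mathcal V_3$ has no element of rank $1$, we get $\ker A\subseteq\ker Q$. That is impossible, as the codimensions are $3$ and $4$.

**Step 3: lifting the kernel vector.** Now $Q(X)$ is $\Lambda_r$ or $\mathcal U_r$. There are a linear surjection $y:X\to U'$ and a vector $a'\in U'$ such that
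$$Q(x)\bigl(y(x)+a'\bigr)=0\ \text{ for all }x,\qquad \operatorname{rk}Q(x)=r-1\ \text{ if }y(x)\ne0.$$
Here $a'=0$ for $\Lambda_r$, and $a'=\varepsilon_1$ for $\mathcal U_r$ by (2).

Put $P(x)=B(x)\bigl(y(x)+a'\bigr)$. This map has degree at most $2$, and $P(0)=0$. Both $A(x)$ and $P(x)$ lie in $\operatorname{im}x\cap W_1$. So by (13),
$$A(x)\text{ and }P(x)\text{ are linearly dependent whenever }y(x)\ne0.\tag{14}$$

We claim that $P=\alpha A$ for an affine function $\alpha:X\to K$, which is linear if $q\ge3$. Write $A_i,P_i$ for the coordinates in a basis of $W_1$. The linear forms $A_1,\dots,A_r$ are independent.

*Suppose $q\ge3$.* Then $a'=0$, so $P$ is homogeneous and vanishes on $\ker y$. By (14), the cubic forms $A_iP_j-A_jP_i$ vanish at every point.

They are therefore zero polynomials: evaluation at basis vectors eliminates the pure cubes, and all remaining exponents are below $q$. Unique factorization gives $P=\alpha A$ with $\alpha$ linear.

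*Suppose $q=2$.* For $0\ne\theta\in W_1^*$, let $H_\theta=\ker(\theta\circ A)$. We first show that
$$\theta\circ P=0\quad\text{on }H_\theta.\tag{15}$$
By (14), this function on $H_\theta$ is supported in $\ker A\cup(\ker y\cap H_\theta)$. Both subspaces have codimension at least $r-1\ge2$ in $H_\theta$.

If $\ker y\subseteq\ker A$, the support lies in $\ker A$ alone, and Lemma 2 gives (15).

Otherwise, consider first those $\theta$ that do not vanish on $A(\ker y)$. For them, $\ker y\cap H_\theta$ has codimension $r\ge3$ in $H_\theta$. The weight of the cover is at most $\frac14+\frac18=\frac38$, so the strict inequality in Lemma 2 gives (15). These $\theta$ span $W_1^*$, so $P$ vanishes on $\ker A$. For arbitrary $\theta$, the support now lies in $\ker y\cap H_\theta$ alone, and Lemma 2 gives (15) again.

By (15), $P_i$ vanishes where $A_i=0$. So $P_i=\alpha_iA_i$ as functions, with $\alpha_i$ affine. Applying (15) to the sum of two coordinates gives $\alpha_i=\alpha_j$ wherever $A_i=A_j=1$. With $T_i=A_i+1$, this says
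$$\alpha_i+\alpha_j\in\operatorname{span}(T_i,T_j).$$

Extend $T_1,\dots,T_r$ to a basis of the affine functions on $X$. The $\alpha_i$ have the same coefficients on the added basis elements. For each $k$, the coefficient of $T_k$ in $\alpha_i$ is the same for all $i\ne k$. Since $T_kA_k=0$, we may change the coefficient of $T_k$ in $\alpha_k$ to this common value. All the $\alpha_i$ are then equal, which proves the claim.

Write $-\alpha(x)u+y(x)+a'=\sigma(x)+a$, with $\sigma:X\to U$ linear and $a\in U$. Then $\sigma(X)+Ku=U$, and $a=0$ if $q\ge3$. By the claim,
$$x\bigl(\sigma(x)+a\bigr)=0\qquad(x\in X).\tag{16}$$
Polarizing gives
$$x\,\sigma(x')+x'\sigma(x)=0\qquad(x,x'\in X).\tag{17}$$

**Step 4: $\sigma$ is bijective.** We first show that $\sigma(X)+Ka=U$. Otherwise $U^\circ=\sigma(X)$ has dimension $r$ and contains $a$. Choose $x$ with $\sigma(x)\notin\{0,-a\}$. By (16), $x$ is not injective on $U^\circ$. By (17), $X\sigma(x)=xU^\circ$ then has dimension less than $r$, contrary to (12).

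If $\sigma(x)=0$, then $x$ kills $a$ by (16) and kills $\sigma(X)$ by (17). Hence $x=0$, and $\sigma$ is injective.

A non-zero element of $X$ kills some $v\ne0$, so $\dim X>\dim Xv\ge r$. Since $\dim U=r+1$, the map $\sigma$ is bijective.

**Step 5: identifying $X$.** Define $\gamma:U\times U\to W$ by $\gamma(\sigma(x),v)=xv$. Its values span $W$, which has dimension $\binom{r+1}2$.

If $a=0$, then $\gamma$ is alternating by (16). It induces an isomorphism $\bigwedge^2U\to W$, so $X\sim\Lambda_{r+1}$.

If $a\ne0$, then $q=2$. By (17) and (16), $\gamma$ is symmetric and $\gamma(v,v)=\gamma(v,a)$ for all $v$. Choose $b\ne0$ with $\gamma(a,b)=0$. Then $\gamma(b,b)=0$ as well. If $b\ne a$, the map $\gamma(\cdot,b)$ kills two independent vectors, so $\dim Xb\le r-1$, contrary to (12). Hence $\gamma(a,a)=0$.

Choose a basis of $U$ with $\varepsilon_1=a$, and put $w_{ij}=\gamma(\varepsilon_i,\varepsilon_j)$ for $i\ne j$. Then $\gamma$ satisfies (1). The $w_{ij}$ with $i<j$ span $W$, so they form a basis. Thus $X\sim\mathcal U_{r+1}$. ∎

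## 7. Two consequences

A space $\mathcal S\subseteq\operatorname{Hom}(E,V)$ is *locally linearly dependent* if every vector of $E$ is killed by a non-zero element of $\mathcal S$. Chebotar and Šemrl [4] proved the following bound for large fields; see also [9], where $|K|\ge n$ is assumed.

**Corollary 8.** *Over any field, a minimal locally linearly dependent space $\mathcal S$ of dimension $n$ satisfies $\dim\mathcal SE\le\binom n2$.*

*Proof.* The evaluation maps $f\mapsto f(z)$, for $z\in E$, form a subspace of $\operatorname{Hom}(\mathcal S,\mathcal SE)$ satisfying (i) and (ii). None of them is injective. By minimality, for each hyperplane of $\mathcal S$, one of them is injective on that hyperplane. Apply Theorem 1 with $r=n-1$. ∎

The next statement removes the hypothesis $|K|\ge n$ from the bound on primitively intransitive spaces in [10, Theorem 5.3].

**Corollary 9.** *Let $K$ be any field, and let $\mathcal T\subseteq\operatorname{Hom}(E,V)$ be a linear subspace, with $\dim V=n\ge2$. Suppose that $\mathcal Tz\ne V$ for all $z\in E$, and that for each line $D\subset V$ some $z$ satisfies $\mathcal Tz+D=V$. Then $\dim\mathcal T\le\binom n2$.*

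*Proof.* To $z\in E$ associate the map $V^*\to\mathcal T^*$ given by $\varphi\mapsto\bigl(T\mapsto\varphi(Tz)\bigr)$. Its rank is $\dim\mathcal Tz\le n-1$. The images of these maps span $\mathcal T^*$. The second hypothesis says that for each hyperplane of $V^*$, one of the maps is injective on it. This gives (i) and (iii), so Theorem 1 applies with $r=n-1$. ∎

## References

1. M. D. Atkinson, Primitive spaces of matrices of bounded rank II, *J. Austral. Math. Soc. Ser. A* 34 (1983), 306–315.
2. M. D. Atkinson and S. Lloyd, Primitive spaces of matrices of bounded rank, *J. Austral. Math. Soc. Ser. A* 30 (1981), 473–482.
3. E. R. Berlekamp and N. J. A. Sloane, Restrictions on weight distribution of Reed–Muller codes, *Information and Control* 14 (1969), 442–456.
4. M. A. Chebotar and P. Šemrl, Minimal locally linearly dependent operators, *Linear Algebra Appl.* 429 (2008), 887–900.
5. F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.
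6. R. Meshulam and P. Šemrl, Locally linearly dependent operators, *Pacific J. Math.* 203 (2002), 441–459.
7. C. de Seguins Pazzis, Primitive spaces of matrices with upper rank two over the field with two elements, arXiv:1405.1575.
8. C. de Seguins Pazzis, From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem, *Quart. J. Math.* 65 (2014), 319–325; arXiv:1211.5118.
9. C. de Seguins Pazzis, Local linear dependence seen through duality II, *Linear Algebra Appl.* 462 (2014), 133–185; arXiv:1306.5722.
10. C. de Seguins Pazzis, Spaces of triangularizable matrices (III): Perfect non-quadratically closed fields with characteristic 2, arXiv:2608.28863 (2026).
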